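# Freezing the continuum arm of the dimer–trimer interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimer–trimer interferometer compares an Efimov trimer with a dimer and a free atom, whose spread of kinetic energies dephases the signal. We show that two harmonic kicks between the pulses remove this dephasing. For three atoms with short-range forces, any pulses and any temperature, we prove that in the limit of long flights the fringe is an exact damped cosine, fixed by the binding energy and lifetime of the trimer. An explicit bound at finite flight time replaces the 31 kHz thermal width of the ⁷Li experiments by at most 63 Hz for a model wave packet. The sequence also tests the sign of the binding energy and yields the atom–dimer phase shift as a function of energy. The results are analytic and neglect collisions with other atoms.

---

Three bosons with a large scattering length $a$ form the universal bound states predicted by Efimov [1,2]. For $a>0$ these trimers approach the threshold of a Feshbach dimer and a free atom. Their distance from that threshold, their lifetime and the atom–dimer phase shift all test how far universality extends. Radio-frequency association has located trimer levels [3], and one lifetime was measured directly in ⁸⁵Rb [4].

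Yudkin *et al.* introduced a coherent method [5]. A short field modulation creates a dimer–trimer superposition (DITRIS), and a second one reads out its phase. In ⁷Li they found a fringe at 102.9(8) kHz with a decay time of 331(297) μs. Their model neglects the kinetic energy of the free atom, although its 30 kHz thermal spread should dephase the fringe much sooner. They left this question open. Later measurements followed the level toward the threshold [6,7]. They could not resolve binding energies below $k_BT$ or determine the lifetime. They were also blind to the sign of the binding energy, and were interpreted first as a level that rebounds from the threshold [6] and then as one that crosses it [7].

The closest theory is that of Bougas *et al.* [8,9]. They solved the driven three-body problem numerically in a spherical trap and found fringes that decay at half the trimer's decay rate. Their reference is the lowest discrete atom–dimer level of that trap. In a large cloud the reference is a continuum.

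This Letter shows how to make that continuum act as a single level. The tool is delta-kick collimation, which is established for atoms [10] and has been studied for Feshbach molecules [11]. Harmonic motion is known to revive the Raman coherence of noninteracting atoms [12]. It is also known to encode scattering, both in the levels of two trapped atoms [13] and in the nonlinear Schrödinger equation [14]. Our contribution is to refocus the *interacting* three-body continuum while leaving the trimer intact, and to derive the resulting signal with error bounds.

We set $\hbar=1$. The dimer energy is $E_d$, the trimer energy is $E_t=E_d-E_b$, and the trimer population decays at the rate $\Gamma$. The two pulses are arbitrary and the trap is off between them. The evolution between the pulses is

$$U=e^{-iH(f+s)}\,K\,e^{-iHt_h}\,K\,e^{-iHf},\qquad K=\exp\Big(-i\sum_{j=1}^3\frac{m\,r_j^2}{2f}\Big).\tag{1}$$

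It consists of a flight $f$, a kick, a hold $t_h$, a second kick and a flight $f+s$. The total time is $t=2f+t_h+s$.

The concept rests on the different sizes of the two constituents. After the first flight, an atom and a dimer with relative velocity $v$ are separated by $vf$. The kick changes that velocity by $-v$, so they stop, whatever $v$ was. They remain at rest during the hold, and the second kick sends them back to meet a time $f$ later. The trimer is too small to feel either kick. Its phase therefore follows the full time $t$, while the kinetic phase of the spectator follows only the offset $s$.

Our first result makes this exact for the full three-body Hamiltonian, including exchange and breakup (Supplementary Material, Secs. I and II). Let $\rho$ be the state after the first pulse, and let $Y$ represent the second pulse followed by counting free atoms. As $f\to\infty$ at fixed $s$, with $t_h/f$ and $\Gamma f$ bounded, the signal is

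$$N=N_c(s)+N_t\,e^{-\Gamma t}+2\,\mathrm{Re}\!\left[C(s)\,e^{-iE_bt-\Gamma t/2}\right]+N_{\rm fast}+o(1).\tag{2}$$

None of $N_c$, $N_t$ and $C$ depends on $t$. The term $N_{\rm fast}$ contains two fringes at $|E_d|$ and $|E_t|$, near 6 MHz in Ref. [5], which can be filtered out. The amplitude is

$$C(s)=\int_0^\infty c(E)\,e^{-iEs}\,dE,\qquad c(E)=i\,e^{2i\delta(E)}\,w(E)\quad(E<|E_d|).\tag{3}$$

Here $\delta(E)$ is the atom–dimer $s$-wave phase shift, $|E\rangle$ is the corresponding scattering state, and $w(E)=\langle\psi_T|Y|E\rangle\langle E|\rho|\psi_T\rangle$, with $\psi_T$ the trimer.

Without the kicks, $C(s)$ is replaced by $\int w(E)e^{-iEt}dE$, which vanishes at long times. With them, the same spectral weight survives, multiplied only by a phase. A scan of $t_h$ then gives $E_b$ with no thermal shift and $\Gamma$ with no thermal envelope. Temperature affects the amplitude and phase offset of the fringe, but no condition such as $E_b>k_BT$ enters. For $a<0$ there is no dimer, and the fringe at $|E_t|$ measures the trimer against the frozen three-atom continuum in the same way.

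Our second result controls finite flight times (Sec. III). It uses the zero-range atom–dimer model with a complex scattering length, appropriate for $E_b,k_BT\ll|E_d|$. Even in a thermal gas, the trimer is coherent with just one atom–dimer wave packet $\varphi$. Let $\ell$ be its initial size, defined in Sec. III, and let $\mu=2m/3$. The DITRIS term of the signal is $2\,\mathrm{Re}F$, and for every $f$ and $t_h$,

$$\left|F-C_f\,e^{-iE_bt-\Gamma t/2}\right|\le\|Y\|\,\|\varphi\|\left[\Delta\,t_h\,e^{-\Gamma t/2}+\frac{0.62}{E_bf}\right],\qquad \Delta=\frac{\mu\ell^2}{2f^2}.\tag{4}$$

The constant $C_f$ is independent of $t_h$ and differs from $C(s)$ by $O(1/f)$. The prefactor $\|Y\|\|\varphi\|$ is an upper bound on $|F|$ itself. Thus $\Delta$ bounds the residual dephasing rate on that scale.

For a Gaussian packet of energy width $k_BT$ we find $\Delta\le0.78/(k_BTf^2)$. At $T=1.5\ \mu$K and $f=100\ \mu$s this gives $\Delta/2\pi\le63$ Hz, about 500 times below the thermal width. For $E_b/2\pi=100$ kHz the second term in the bracket is 1%.

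We now turn to the information carried by the offset $s$. A fit at each $s$ to $2\,\mathrm{Re}[\tilde C(s)e^{-i|E_b|t-\Gamma t/2}]$ determines $\tilde C(s)$. For a bound trimer $\tilde C=C$, which by Eq. (3) contains only positive frequencies $E$. For an ideally sharp level above threshold $\tilde C=C^*$, which contains only negative ones. Resonances of finite elastic width lie outside our proof, but negative frequencies would exclude a bound trimer in any case. This is a direct test of the rebound scenario of Refs. [6,7].

The same scan gives access to elastic scattering. Applying the sequence twice between the pulses multiplies $c(E)$ by a second factor $ie^{2i\delta}$. The spectra of the single and double sequences therefore obey

$$\frac{c_2(E)}{c_1(E)}=i\,e^{2i\delta(E)}\qquad(E<|E_d|)\tag{5}$$

wherever $w\neq0$. The temperature, the pulse shapes and the association matrix elements all cancel.

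Three practical conditions apply.

- **Lifetime.** The trimer must live for a time of order $f$. The fringes of Refs. [5,7] suggest that it does for $f=100\ \mu$s, whereas the calculations of Ref. [7] give only 10–20 μs.
- **Density.** Collisions with other atoms are not refocused. At the mean density $1.25\times10^{12}$ cm⁻³ of Ref. [7], the zero-range cross section gives an estimated atom–dimer collision rate of order $10^4$ s⁻¹. Reaching $\Delta$ requires a more dilute gas, at a cost in signal.
- **Lens quality.** For ⁷Li and $f=100\ \mu$s the kick imprints about 55 rad at 10 μm from its center. It must be harmonic to better than a percent across a cloud of that size.

Our analysis does not explain the long coherence observed *without* kicks [5,7]. It provides a narrowing mechanism that can be applied deliberately.

In conclusion, two harmonic kicks reduce each three-body continuum to a single level at its threshold. The three-path picture assumed in Ref. [5] then becomes exact in the long-flight limit. The fringe is damped only by the decay of the trimer, and it also encodes the sign of the binding energy and the atom–dimer phase shift.

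A natural next step is to include a fourth atom. This would describe the remaining density-dependent damping and the use of the atom–trimer threshold as a reference for tetramers.

---

# Supplementary Material

## I. Model details

### A. Hamiltonian

We use units with $\hbar=2\mu=1$. The center of mass separates from $H$, from $K$ and from the spatially uniform pulses, and is traced out. With

$$\mathbf x=\tfrac{\sqrt3}{2}(\mathbf r_1-\mathbf r_2),\qquad \mathbf y=\mathbf r_3-\tfrac12(\mathbf r_1+\mathbf r_2),\qquad R^2=x^2+y^2,$$

the relative motion is governed by

$$H=H_0-i\eta W(R),\qquad H_0=-\nabla_x^2-\nabla_y^2+\sum_{i<j}V(r_{ij}),\qquad K=e^{-iR^2/4f}.$$

The pair potential $V$ is real and smooth, and it and its derivatives decay at least as $r^{-3}$. It binds at most one dimer $\phi_d$, which then decays exponentially with distance.

The trimer $\psi_T$ is a normalized eigenstate of $H_0$ with zero angular momentum and an isolated, nondegenerate eigenvalue. Any other populated trimer adds one more path, treated in the same way, and is omitted from the notation.

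Decay into deep dimers is represented by a bounded function $W\ge0$ that vanishes at infinity. We keep $\eta f$ bounded, with $\eta\ge0$, so that $\Gamma t$ stays finite as $f\to\infty$.

### B. Pulses

The state $\rho$ is any density operator of three bosons. The readout $Y$ is any bounded, Hermitian, rotationally invariant operator. Both are independent of $f$, $t_h$ and $s$, and

$$N=\mathrm{Tr}(YU\rho U^\dagger).$$

No expansion in the pulse strength is made.

### C. Scattering channels

The index $\alpha$ runs over the three atom–dimer arrangements and the three-atom channel.

- For an atom–dimer arrangement, $d_\alpha=3$, $E_\alpha=E_d$ and $J_\alpha u=u(\mathbf y)\phi_d(\mathbf x)$.
- For three atoms, $d_\alpha=6$, $E_\alpha=0$ and $J_\alpha=1$.

Below, $\mathbf y$ and $\nabla$ refer to the $d_\alpha$ free coordinates of the channel.

We use asymptotic completeness for short-range forces [15]. For every $\varphi$ orthogonal to the bound states of $H_0$ there are unique square-integrable functions $u_\alpha$ such that

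$$\Big\|e^{-iH_0\tau}\varphi-\sum_\alpha e^{-iE_\alpha\tau}J_\alpha e^{i\tau\nabla^2}u_\alpha\Big\|\to0\qquad(\tau\to+\infty).\tag{S1}$$

In addition, the incoming wave operators

$$\Omega_\alpha v=\lim_{\tau\to+\infty}e^{iE_\alpha\tau}e^{-iH_0\tau}J_\alpha e^{-i\tau\nabla^2}v\tag{S2}$$

exist and are isometric. Both maps conserve energy.

## II. Interferometer considerations

Here we derive Eqs. (2), (3) and (5). The symbol $\approx$ means that the difference tends to zero in norm as $f\to\infty$, uniformly for bounded $t_h/f$. Every factor of $U$ has norm at most one, so the errors of successive steps add.

### A. Continuum paths

First set $\eta=0$. Let $\hat u$ be the unitary Fourier transform, and define the unitary operators

$$M=e^{iy^2/4f},\qquad (D_\pm u)(\mathbf y)=(\pm2if)^{-d/2}\,\hat u(\pm\mathbf y/2f).$$

Expanding the square in the free propagator gives Dollard's factorization [16]:

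$$e^{\pm if\nabla^2}=M^{\pm1}D_\pm M^{\pm1}.\tag{S3}$$

By dominated convergence, $M^{\pm1}u\approx u$ for any fixed $u$. With $\Pi$ the parity operator, the definitions also give

$$D_+u=D_-v,\qquad v=(-i)^d\,\Pi u.\tag{S4}$$

We follow one term of Eq. (S1) through the sequence, suppressing the threshold phase $e^{-iE_\alpha\tau}$ in each interval.

*First flight.* By Eqs. (S1) and (S3), the state is $\approx J_\alpha MD_+u$.

*First kick.* Since $e^{-ix^2/4f}\phi_d\approx\phi_d$, we have $\|KJ_\alpha-J_\alpha M^{-1}\|\to0$. The state becomes $\approx J_\alpha G$, with $G=D_+u$.

*Hold.* Suppose first that $\hat u$ is smooth, with compact support away from the set where two clusters have equal velocities. Then $G$ is supported where all intercluster distances exceed a constant times $f$. Writing $I_\alpha$ for the intercluster potential,

$$\|(H_0-E_\alpha)J_\alpha G\|\le\|\nabla^2G\|+\|I_\alpha J_\alpha G\|=\frac{\|y^2u\|}{4f^2}+O(f^{-3}).\tag{S5}$$

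The last estimate follows from the decay of $V$ and the exponential decay of $\phi_d$. Hence

$$\|e^{-i(H_0-E_\alpha)t_h}J_\alpha G-J_\alpha G\|\le t_h\,O(f^{-2})\to0.$$

Such $u$ are dense and all the operators involved are isometries, so the convergence holds for every $u$.

*Second kick.* By Eqs. (S4) and (S3), the state becomes $\approx J_\alpha M^{-1}D_-v\approx J_\alpha e^{-if\nabla^2}v$.

*Last flight.* Write $e^{-if\nabla^2}v=e^{-i(f+s)\nabla^2}e^{is\nabla^2}v$ and apply Eq. (S2) with $\tau=f+s$.

Restoring the threshold phases and summing over channels gives

$$U\varphi\approx\sum_\alpha e^{-iE_\alpha t}\,\Phi_\alpha(s),\qquad \Phi_\alpha(s)=(-i)^{d_\alpha}\,\Omega_\alpha\,e^{is\nabla^2}\,\Pi u_\alpha.\tag{S6}$$

### B. Losses and the trimer path

Let $\psi(\tau)$ be the loss-free solution just constructed. By Duhamel's formula, the loss term changes $U\varphi$ by at most

$$\eta\int_0^t\|W\psi(\tau)\|\,d\tau.$$

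Since $\eta t$ is bounded, it suffices to show that the time average of $\|W\psi\|$ tends to zero.

- In the first flight, $\|We^{-iH_0\tau}\varphi\|\to0$ as $\tau\to\infty$, by Eq. (S1) and the spreading of free wave packets.
- In the hold, $\psi$ is uniformly close to a combination of the states $J_\alpha D_+u_\alpha$. Their weight in any bounded region tends to zero.
- In the last flight, $\psi$ is uniformly close to a combination of the states $e^{iH_0(t-\tau)}\Phi_\alpha$. By Eq. (S2), these leave every bounded region as $t-\tau\to\infty$.

Equation (S6) therefore holds with losses.

For the trimer, perturbation theory of an isolated eigenvalue [17] gives an eigenvector $\psi_T+O(\eta)$ of $H$. Its eigenvalue is $z=E_t-i\Gamma/2$, with $\Gamma=2\eta\langle\psi_T|W|\psi_T\rangle+O(\eta^2)$. Since $K\psi_T\approx\psi_T$,

$$U\psi_T\approx e^{-izt}\psi_T.\tag{S7}$$

For $\eta=0$ this step needs only a normalizable eigenstate. It therefore also covers a sharp level above threshold, for which $E_b<0$.

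### C. The signal

Define three path operators. The first is $A_t=|\psi_T\rangle\langle\psi_T|$. The other two annihilate $\psi_T$: $A_d\varphi$ is the sum of the atom–dimer terms $\Phi_\alpha(s)$, and $A_0\varphi$ is the three-atom term. Assign them the energies $z_t=z$, $z_d=E_d$ and $z_0=0$.

Apply Eqs. (S6) and (S7) to each eigenvector of $\rho$. Its eigenvalues are summable, so dominated convergence gives

$$N=\sum_{j,l\in\{t,d,0\}}e^{-i(z_l-z_j^*)t}\;\mathrm{Tr}\big(A_j^\dagger YA_l\,\rho\big)+o(1).\tag{S8}$$

The diagonal terms give $N_c(s)+N_te^{-\Gamma t}$. The off-diagonal terms containing $A_0$ form $N_{\rm fast}$. The remaining pair is the fringe of Eq. (2), with

$$C(s)=\langle\psi_T|YA_d\,\rho|\psi_T\rangle.$$

The offset enters only through $e^{is\nabla^2}$, whose generator $-\nabla^2$ has a nonnegative, absolutely continuous spectrum. This gives the integral in Eq. (3).

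The vector $Y\psi_T$ has zero angular momentum. Below breakup, only the atom–dimer $s$ wave $|E\rangle\sim\sin(ky+\delta)$ therefore contributes. Its outgoing asymptote is $e^{i\delta}\sin ky$, and the incoming wave operator maps $\sin ky$ to $e^{i\delta}|E\rangle$. With $\Pi=1$ and $(-i)^3=i$,

$$A_d|E\rangle=i\,e^{2i\delta(E)}e^{-iEs}|E\rangle,\qquad A_0|E\rangle=0\qquad(E<|E_d|).\tag{S9}$$

This proves Eq. (3).

For a double sequence, take zero offset in the first one and apply Eqs. (S6) and (S7) again to the fixed vectors that it produces. Each sequence conserves the energy in the limit, so below breakup Eq. (S9) acts twice. This proves Eq. (5).

Without kicks, the amplitude is the Fourier transform at time $t$ of the integrable function $w$, summed over channels above breakup. It tends to zero by the Riemann–Lebesgue lemma.

## III. Error analysis

### A. Zero-range model

We now treat the dimer as a point particle and measure energies from $E_d$. The $s$-wave radial Hamiltonian is

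$$h=-\partial_r^2\quad(r>0),\qquad u'(0)=-\kappa u(0),\qquad \kappa^2=E_b+i\Gamma/2,$$

with $\mathrm{Re}\,\kappa>0$ and $E_b>0$. The atom–dimer scattering length is $1/\kappa$, and the kick is $K=M^{-1}=e^{-ir^2/4f}$. Because $\mathrm{Im}\langle u|hu\rangle=-\mathrm{Im}\,\kappa\,|u(0)|^2\le0$, the evolution never increases the norm. The trimer and the scattering matrix are

$$\psi_T=\sqrt{2\,\mathrm{Re}\,\kappa}\;e^{-\kappa r},\qquad S(k)=\frac{\kappa-ik}{\kappa+ik}.$$

Write $\rho=\sum_np_n|\psi_n\rangle\langle\psi_n|$, and split $\psi_n=b_n\psi_T+\varphi_n$ with $\int_0^\infty e^{-\kappa r}\varphi_n\,dr=0$. The DITRIS term is then

$$F=\langle U\psi_T|Y|U\varphi\rangle,\qquad \varphi=\sum_np_nb_n^*\varphi_n.$$

A mixed state thus enters through a single packet. We assume that $r^2\varphi$ is square integrable.

We solve the half-line problem by the standard image method. The function

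$$\psi(r)=-\int_r^\infty e^{\kappa(r-r')}\varphi(r')\,dr'$$

vanishes at $r=0$. Extend it as an odd function and set $g=(\partial_r-\kappa)\psi$ on the whole line. Then $[g]_+=\varphi$, where $[\,\cdot\,]_+$ denotes restriction to $r>0$, and $r^2g$ is square integrable. The packet size in Eq. (4) is defined by

$$\ell^2=\|r^2g\|/\|\varphi\|.$$

Let $g(\tau)=e^{i\tau\partial_r^2}g$. The function $(\partial_r+\kappa)g(\tau)=(\partial_r^2-\kappa^2)e^{i\tau\partial_r^2}\psi$ is odd, so it vanishes at the origin whenever it is continuous. This is the boundary condition of $h$. Hence, for smooth $\psi$ and then by density,

$$e^{-ih\tau'}[g(\tau)]_+=[g(\tau+\tau')]_+\qquad(\tau'\ge0).\tag{S10}$$

### B. Analysis (i): the hold

By Eqs. (S10) and (S3), the continuum state after the first kick is exactly

$$\xi=[D_+Mg]_+.$$

It has two square-integrable derivatives, so $g(f)$ is continuously differentiable and obeys the boundary condition. So does $\xi$, because $K$ has zero slope at $r=0$. Thus $\xi$ lies in the domain of $h$, and

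$$\|h\xi\|\le\frac{\|r^2g\|}{4f^2}=\Delta\|\varphi\|,\qquad \|e^{-iht_h}\xi-\xi\|\le\Delta\,t_h\|\varphi\|.\tag{S11}$$

For the trimer, $\|r^2\psi_T\|=\sqrt{3/2}\,(\mathrm{Re}\,\kappa)^{-2}$ and $(\mathrm{Re}\,\kappa)^2\ge E_b$. Each kick changes it by at most $\|r^2\psi_T\|/4f$, so

$$\|U\psi_T-e^{i\kappa^2t}\psi_T\|\le\frac{\sqrt{3/8}}{E_bf}<\frac{0.62}{E_bf}.\tag{S12}$$

Define $C_f=\langle\psi_T|Y\,e^{-ih(f+s)}K|\xi\rangle$, which does not depend on $t_h$. In $F$, first replace $U\psi_T$ using Eq. (S12), and then remove the hold using Eq. (S11). The two errors are the two terms of Eq. (4).

### C. Analysis (ii): the flights

Let $\tilde g$ have the Fourier transform $iS(|k|)\hat g(k)$. It is again $\partial_r-\kappa$ applied to an odd function, so it obeys Eq. (S10). Since $\hat g(0)=0$, the kink of $S(|k|)$ leaves the first derivative of the product continuous, and $r^2\tilde g$ is square integrable.

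From $\hat g=(ik-\kappa)\hat\psi$ with $\hat\psi$ odd,

$$iS(k)\,\hat g(-k)=-i\hat g(k)\qquad(k>0).$$

This says that $[D_-\tilde g]_+=[D_+g]_+$. Equation (S3) and the inequality $|M^{\pm1}-1|\le r^2/4f$ then give

$$\big\|K\xi-[\tilde g(-f)]_+\big\|\le\frac{\|r^2g\|+\|r^2\tilde g\|}{4f}.$$

The last flight maps $[\tilde g(-f)]_+$ exactly to $[\tilde g(s)]_+$. This state is $\varphi$ with each scattering wave multiplied by $iS(k)e^{-ik^2s}$, in agreement with Eq. (S9). With $C(s)=\langle\psi_T|Y|[\tilde g(s)]_+\rangle$ we obtain

$$|C_f-C(s)|\le\|Y\|\,\frac{\|r^2g\|+\|r^2\tilde g\|}{4f}.\tag{S13}$$

### D. Size of the errors

Take real $\kappa$ and the model packet $\psi=re^{-\theta r^2/2}$, with $\theta=k_BT$. Its energy distribution is Maxwellian when $E_b\gg k_BT$. With $\beta=\kappa^2/\theta$, Gaussian integrals give

$$\frac{\|g\|^2}{\|\varphi\|^2}=2,\qquad \frac{\|rg\|^2}{\|\varphi\|^2}=\frac{7+6\beta}{(3+2\beta)\,\theta},\qquad \ell^4=\frac{57+30\beta}{(6+4\beta)\,\theta^2}\le\frac{19}{2\theta^2}.$$

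Hence $\Delta=\ell^2/4f^2\le0.78/(\theta f^2)$ for every binding energy. At 1.5 μK, $\theta=1.96\times10^5$ s⁻¹. For $f=100\ \mu$s this gives $\Delta<400$ s⁻¹, the value quoted in the main text.

The bounds $|S'|\le2/\kappa$ and $|S''|\le4/\kappa^2$ imply

$$\|r^2\tilde g\|\le\|r^2g\|+\frac4\kappa\|rg\|+\frac4{\kappa^2}\|g\|.$$

For $E_b/2\pi=100$ kHz we have $\beta=3.2$, and the right side of Eq. (S13) is below $0.15\,\|Y\|\|\varphi\|$. This error is independent of $t_h$, so it affects neither the frequency nor the decay rate of the fringe.

### E. Size of the fringe

The refocused fringe can be of order one, as a solvable choice of beam splitters shows. Prepare the trimer $\psi_T'$ at a real inverse scattering length $\kappa'>0$ and jump to a real $\kappa>0$. Apply Eq. (1) with $s=0$, jump back, and count the trimers. Then $\rho=Y=|\psi_T'\rangle\langle\psi_T'|$.

With $q=(\kappa-\kappa')/(\kappa+\kappa')$, the overlap of the two trimers is $|\langle\psi_T|\psi_T'\rangle|^2=1-q^2$. The continuum states are

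$$\sqrt{2/\pi}\;\frac{k\cos kr-\kappa\sin kr}{\sqrt{k^2+\kappa^2}}.$$

Projecting $\psi_T'$ on them and using Eq. (S9) gives

$$C(0)=i(1-q^2)\,\frac{4\kappa'(\kappa-\kappa')^2}{\pi}\int_0^\infty\frac{k^2\,dk}{(k^2+\kappa'^2)^2(\kappa+ik)^2}.$$

The real part of the integral is half the integral over the whole line. The double pole at $k=-i\kappa'$ gives it the value $\pi(\kappa-\kappa')/[4\kappa'(\kappa+\kappa')^3]$. Therefore

$$|C(0)|\ge(1-q^2)\,|q|^3.$$

For $\kappa'=\kappa/3$, the trimer's survival probability oscillates with a peak-to-peak amplitude $4|C(0)|\ge3/8$ in the long-flight limit. Without the kicks, the amplitude tends to zero in the same limit.
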